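\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\DeclareFontFamily{U}{mathx}{}
\DeclareFontShape{U}{mathx}{m}{n}{<-> mathx10}{}
\DeclareSymbolFont{mathx}{U}{mathx}{m}{n}
\DeclareMathAccent{\widecheck}{0}{mathx}{"71}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\HMR}{\mathit{HMR}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\uB}{\underline{\mathcal B}}
\newcommand{\uP}{\underline{\mathcal P}}
\newcommand{\spinc}{spin\textsuperscript{c}}
\DeclareMathOperator{\gr}{gr}
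\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\grad}{grad}

\title{Real Monopole Floer Homology from Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Li's real monopole Floer homologies are well defined and functorial. Each real moduli space is exhibited as a set of fixed points in an ordinary one, so that the analysis of Kronheimer and Mrowka can be quoted instead of repeated. One count of the ends of 1-manifolds then yields the differentials, the exact sequence, invariance, the composition law and the module structure.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Kronheimer and Mrowka \cite{KM} built monopole Floer homology as the Morse homology of a blown-up Seiberg--Witten configuration space. Jiakai Li \cite{Li22} found a counterpart for a closed connected oriented 3-manifold $Y$ with an orientation-preserving involution $\iota$ whose fixed set is a nonempty link. It counts solutions invariant under an anti-linear lift of $\iota$, and comes in three flavours
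\[
\widecheck{\HMR}_\bullet(Y,\iota),\qquad \widehat{\HMR}_\bullet(Y,\iota),\qquad \overline{\HMR}_\bullet(Y,\iota).
\]
Li's main theorem says that these groups are independent of metric and perturbation, and that equivariant cobordisms induce maps
\[
\HMR^\circ(W,\iota_W):\HMR^\circ_\bullet(Y_-,\iota_-)\to \HMR^\circ_\bullet(Y_+,\iota_+)
\]
which respect identities and composition. The flavours are related by a long exact sequence of modules over
\[
\mathcal R_n=\F[\upsilon_1,\dots,\upsilon_n]/(\upsilon_i^2-\upsilon_j^2),\qquad \deg\upsilon_i=-1,
\]
where $n$ is the number of fixed circles. Double branched covers turn them into invariants of links.

Our purpose is to give a simpler proof of this theorem, which is Theorem~\ref{main} below, for Li's own chain complexes and maps. The proof in \cite{Li22} goes through the construction of \cite{KM} again with invariant sections, from perturbation estimates to the composition law. We make three changes.
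\begin{itemize}[leftmargin=*]
\item We extend each real perturbation to an invariant one whose \emph{ordinary} critical points are all nondegenerate. The ordinary moduli spaces need not be regular. But Fredholm theory, compactness and the description of long necks do not require regularity, and they pass to fixed sets. Real transversality follows by averaging.
\item We glue only isolated solutions, and do so once. The resulting pair of matrix identities contains $\partial^2=0$ and all the chain map and chain homotopy formulae.
\item We obtain the $\upsilon_i$ and their relations by weighting the same count with characters of the component group of the real gauge group.
\end{itemize}
Thus we never count in a moduli space of dimension above one. Stratified spaces, $\delta$-structures, transverse \v Cech cochains and the Stokes theorem are not needed. The analysis that we quote is listed in Section~\ref{quoted}. None of it involves an involution, and we use neither the gluing theorems for broken trajectories nor the Floer groups of \cite{KM}. From \cite{Li22} we take only definitions.

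As in \cite{Li22}, a large Banach space of perturbations is fixed once and for all. Li prescribes a countable family that it must contain and leaves the space otherwise open. We use this freedom in Section~\ref{pert}, and treat all admissible perturbations in the space so chosen. We do not revisit Li's examples, or his maps $\HMR^\circ(u|W)$ for general cohomology classes $u$, which the theorem does not require.

Several ideas here come from earlier work. Real Seiberg--Witten theory goes back to Tian and Wang \cite{TW}. Konno, Miyazawa and Taniguchi \cite{KMT} take fixed points in finite-dimensional approximations, and Xiao \cite{X} identifies their groups with Li's for rational homology spheres. She points out that transversality away from the real locus is an obstacle to arguing by restriction. Kuhrman \cite{Ku} compares real moduli spaces with fixed sets on double covers of homology $S^1\times S^3$'s, and F.~Lin \cite{Lin} developed conjugation-invariant perturbations. Our Proposition~\ref{extend} follows the pattern of Wasserman's density theorem for invariant Morse functions \cite{Wa}. The jump in the spinor norm in Section~\ref{glue}, and its change of sign, are from \cite[\S19.4]{KM}. Treating all the chain identities as one equation follows \cite{KMOS} and Bloom \cite{Bl}. Degree-one actions defined by weighted counts are familiar from Ozsv\'ath and Szab\'o \cite{OS}, and the double covers we use also underlie Li's framed theory \cite{Li26}.

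\subsection{Sectional Guide}
Section~\ref{setup} recalls the ordinary theory and identifies its fixed points. Section~\ref{pert} extends perturbations. Sections~\ref{trans} and~\ref{cpt} deduce transversality and compactness, and Section~\ref{glue} counts ends. The groups are defined in Section~\ref{floer}, and the theorem is proved in Section~\ref{cob}.

\section{Gauge Theory Setup}\label{setup}

\subsection{The ordinary theory}\label{quoted}
As in \cite{Li22}, underlined spaces belong to the ordinary theory. For a compact connected 3- or 4-manifold $M$, let $\uB^\sigma(M)$ be the Hilbert manifold of gauge classes of triples $(A,s,\phi)$ with $\|\phi\|_{L^2}=1$, over all \spinc{} structures. We use $L^2_k$ completions in dimension four and $L^2_{k-1/2}$ on cross-sections, with $k$ large. The gauge group acts freely and properly on these triples.

We allow all $s\in\R$, so that $s\mapsto -s$ is a symmetry, but count only solutions with $s\ge0$. The reducibles are those with $s=0$. On a cylinder the equations include $\dot s=-\Lambda s$. A critical point has type $o$ if it is irreducible. A reducible one has type $s$ (boundary-stable) if $\Lambda>0$ there, and type $u$ if $\Lambda<0$.

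\emph{Data} on a connected cobordism $W$ consist of a metric, cylindrical near the boundary, and a perturbation $\beta\hat\fq+\beta_0\hat\fp_0$ on each collar. Here $\fq$ is the tame perturbation on the end, $\beta$ is a cut-off and $\beta_0$ is a bump function. As in \cite[\S\S25--26]{KM}, such terms are also allowed on an interior product region. A \emph{family} is a path of data parametrized by $P=[0,1]$, or by $P=[-1,\infty)$. In the second case $W=W_1\cup_{Y_1}W_2$, and for $t\ge0$ we insert a neck $[0,t]\times Y_1$ between fixed data on $W_1$ and $W_2$.

Unless a compact domain is specified, a \emph{solution} lives on $\R\times Y$, on $W$ with cylindrical ends, or on a member of a family, and has critical points $\fa,\fb$ as limits. Its perturbed topological energy $\mathcal E(z)$ depends only on its homotopy class $z$.

We use the following results. Apart from the first sentence of (B) and (D1), they assume nondegenerate critical points. None assumes that moduli spaces are regular.

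\begin{enumerate}[leftmargin=*,label=(\Alph*)]
\item \emph{Cutting} \cite[\S17.3, \S19.1, \S\S24.2--24.4]{KM}. The solutions on a compact connected 4-manifold with nonempty boundary form a Hilbert manifold, also in families. Restriction to a boundary component is smooth and multiplies $s$ by a positive function. Cutting along cross-sections identifies a moduli space with the fibre product of those of the pieces. The linearized matching problem is Fredholm, and its kernel and cokernel are naturally those of the linearized equations. The index is that of an Atiyah--Patodi--Singer problem, and so is additive.

\item \emph{Compactness} \cite[\S10.7, \S\S16.1--16.3, Lemma 24.5.1, \S24.6, \S26.1]{KM}. The blown-down critical set of a tame perturbation is compact. Fix the \spinc{} structures on the 3-manifolds. The energy of solutions is bounded below, uniformly in the limits and over a family. A sequence with fixed limits and bounded energy has a subsequence converging to a broken solution. This is a finite chain of nonconstant trajectories together with, on a cobordism, one solution on $W$, or one on each of $W_1,W_2$ if $t\to\infty$. The convergence is on compact sets after translations. Outside sufficiently large compact parts of the pieces, late terms are as close as we wish, on each cylinder of length two, to the constant solution at the relevant critical point. (Where these statements are made under a regularity hypothesis in \cite{KM}, it serves to supply the energy bound.)

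\item \emph{Necks} \cite[Theorem 18.2.1 and \S18.3]{KM}. At a critical point $\fa$, small solutions on the two half-cylinders are parametrized by their boundary values. These form local stable and unstable manifolds $S_\fa,U_\fa\subset\uB^\sigma(Y)$ with complementary tangent spaces. Take coordinates $(x,y)$ with $S_\fa=\{y=0\}$ and $U_\fa=\{x=0\}$. Let $\|\gamma\|$ be the $L^2_k$ distance, modulo gauge, from $\gamma$ to the constant solution. There are $T_0,C,\eta>0$ and, for $T\ge T_0$ and $h$ in a fixed ball, solutions $u(T,h)$ on $[0,T]\times Y$ with
\[
(x|_0,\,y|_T)=h,\qquad \|u(T,h)\|\le C|h|.
\]
They include every solution with $\|\gamma\|\le\eta$. The other boundary coordinates $G_T(h)=(x|_T,\,y|_0)$ are smooth in $(T,h)$, and $G_T\to0$ in $C^1$ as $T\to\infty$. (We have used the inverse function theorem to take $(x|_0,y|_T)$ as the parameter.)

\item \emph{Perturbations.} A cylinder function is $g\circ p$. The map $p$ to $\R^l\times\mathbb T\times\mathbb C^m$ records pairings of the connection with coexact forms, its harmonic part in the Picard torus $\mathbb T$, and pairings of the spinor with chosen sections. The function $g$ is smooth, $S^1$-invariant and compactly supported. Any countable set of cylinder functions generates a separable Banach space of tame perturbations. The space is \emph{large} if it contains the dense family of \cite[\S11.6]{KM}. Let $\uP$ be large.
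\begin{enumerate}[label=(D\arabic*)]
\item \cite[\S11.2, \S\S12.5--12.6]{KM}. The maps $p$ separate blown-down gauge orbits. The differentials of the functions in the dense family separate tangent vectors to the reducible locus. Those functions which vanish on the reducibles separate tangent vectors at each irreducible. At a reducible, their Hessians span the hermitian forms on any finite-dimensional space of spinors.
\item \cite[proof of Proposition 15.1.3]{KM}. Let $\fq\in\uP$, and let $\uP_O$ consist of the perturbations vanishing on a sufficiently small neighbourhood $O$ of its blown-down critical set. Small $\fp\in\uP_O$ create no new critical points. At each trajectory of $\fq+\fp$, the variations in $\uP_O$ span the cokernel of the linearized equations.
\item \cite[Lemma 24.4.8 and proof of Proposition 24.4.7]{KM}. At each solution on a cobordism, the variations of the terms $\fp_0$ span the cokernel.
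\end{enumerate}
At a reducible solution, (D2) and (D3) refer to the equations restricted to $s=0$.
\end{enumerate}

\subsection{Real structures}
Let $\iota$ be an orientation-preserving isometric involution of $M$ with nonempty fixed set of codimension two. A \emph{real structure} $\tau$ on a \spinc{} structure $\fs$ is an anti-unitary involution of the spinor bundle which covers $\iota$ and intertwines Clifford multiplication. It acts on configurations, preserving the unperturbed equations, and on gauge transformations by $u\mapsto\overline{\iota^*u}$. Invariant objects are called \emph{real}. Li's space $\mathcal B^\sigma(M,\fs,\tau)$ is the quotient of the real triples by the real gauge group.

On the other hand, pulling back by $\iota$ and conjugating is an involution of $\uB^\sigma(M)$. It is induced by any real structure, and we denote it too by $\tau$.

\begin{lem}\label{fixed}
The spaces $\mathcal B^\sigma(M,\fs,\tau)$, one for each isomorphism class of $(\fs,\tau)$, partition the fixed submanifold of $\uB^\sigma(M)$ into open subsets. If $\fs$ is a \spinc{} structure on $Y$ with a real structure, then the blown-down fixed set is also the union of the real loci. Inequivalent real structures lie over different components of the fixed set in $\mathbb T$.
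\end{lem}

\begin{proof}
If $[\gamma]$ is fixed, some anti-linear lift of $\iota$ preserves $\gamma$. Since the gauge action is free, this lift is unique and has square one. Freeness also shows that a gauge transformation between two $\tau$-real triples is real. This gives the partition. The Coulomb slice at a real triple is an equivariant chart whose fixed set is the real slice, so each part is an open submanifold of the fixed set.

A lift $\tau'=u\tau$ preserving a connection has constant square $u\,\overline{\iota^*u}$. This equals $1$ at a fixed point of $\iota$, so $\tau'$ is a real structure and $\iota^*u=u$.

Take a $\tau$-real base connection, so that the $\tau$-real locus lies over the identity component $\mathbb T_0$ of the fixed set. Suppose a $\tau'$-real connection $B$ also lies over $\mathbb T_0$. After a gauge transformation its harmonic part is $\tau$-invariant, and then $B=u\tau B$ forces $u=e^{i\xi}$. The function $\iota^*\xi-\xi$ is constant and vanishes at a fixed point. Hence $\tau'=e^{i\xi/2}\tau e^{-i\xi/2}$.
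\end{proof}

For invariant data, the union of the real moduli spaces over all real \spinc{} structures is therefore the fixed set of the ordinary moduli space. Prescribing the real structures on cross-sections selects an open and closed subset. Taking fixed sets commutes with fibre products, so real solutions that match along a cross-section glue to exactly one real solution.

\section{Perturbations}\label{pert}

Fix $(Y,\iota,\fs,\tau)$ and an invariant metric. We define cylinder functions using a real base connection and a base point fixed by $\iota$. Then $\tau^*$ preserves the class of cylinder functions.

\subsection{The Banach space}
Li's real cylinder functions have the same form $g\circ p$, where $p$ uses real forms and sections and takes values in $\R^l\times\mathbb T_0\times\R^m$, and $g$ is even in the last variable $v$. Each is the restriction of an ordinary one. Indeed, by Schwarz's theorem \cite{Sch}, a smooth function even in $v$ is a smooth function of the products $v_iv_j$ and the other variables. Replace $v_iv_j$ by $\operatorname{Re}(v_i\bar v_j)$, extend the function and the sections from $\mathbb T_0$ to $\mathbb T$, and cut off.

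Take any countable family of real cylinder functions as in \cite[\S6.5]{Li22}, and let $\uP$ be an ordinary large Banach space containing their extensions. Replacing $\uP$ by $\uP\oplus\tau^*\uP$, we may assume that $\tau$ acts on it. Set
\[
\mathcal P=\uP^{\,\tau}.
\]
Invariant gradients are tangent to the real locus, and the tameness bounds restrict to it. Also $\frac12(f+\tau^*f)=f$ there. So $\mathcal P$, acting on real configurations, is a large Banach space in Li's sense. This is the space we fix.

\subsection{Nondegenerate extensions}
The Hessian at a reducible critical point of the blow-up is block triangular. Consequently \cite[Proposition 12.2.5]{KM}, the critical points are nondegenerate exactly when the following hold in the blow-down:
\begin{enumerate}[label=(\roman*)]
\item the reducible critical points are nondegenerate within the reducible locus;
\item at each of them the perturbed Dirac operator has simple spectrum and no kernel;
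\item the irreducible critical points are nondegenerate.
\end{enumerate}
Taking invariant parts of the blocks gives the same criterion for real nondegeneracy. At a real point, (ii) has the same meaning in both theories, because the Dirac operator is the complexification of its real part.

Let $\Omega$ be a union of blown-down real loci, or the complement of the fixed set. Call a separable Banach space $Q$ of invariant tame perturbations \emph{ample on $\Omega$} if it has the infinitesimal properties in (D1) along $\Omega$. On a real locus this refers to real tangent vectors and to symmetric forms on real spinors. By averaging, $\mathcal P$ is ample on every real locus.

\begin{lem}\label{ample}
If $Q$ is ample on $\Omega$ and $\fq$ is invariant and tame, then (i)--(iii) hold within $\Omega$ for $\fq+\fp$, for some arbitrarily small $\fp\in Q$.
\end{lem}

\begin{proof}
The Sard--Smale theorem gives (i), after which there are countably many reducible critical points in $\Omega$. Keep them in place by varying only in the subspace of $Q$ vanishing on the reducibles. There (iii) is residual, again by Sard--Smale. At each reducible critical point, condition (ii) for the eigenvalues in $[-N,N]$ is open. It is dense, since we may add a small form which is diagonal, with distinct nonzero entries, in an eigenbasis for these eigenvalues. Now apply Baire's theorem.
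\end{proof}

\begin{prop}\label{extend}
Suppose the $\tau$-real critical points of $\fq\in\mathcal P$ are nondegenerate in the real sense. Then there is an invariant tame perturbation $\fq'$, equal to $\fq$ on the $\tau$-real locus, all of whose ordinary critical points are nondegenerate. The difference $\fq'-\fq$ lies in a Banach space $Q$ generated by invariant combinations of cylinder functions which vanish on that locus.
\end{prop}

\begin{proof}
Let $f$ range over the dense family. We make three corrections.

First choose an invariant function $\chi$ on $\mathbb T$, equal to $0$ near $\mathbb T_0$ and to $1$ near the other fixed components. By Lemma~\ref{fixed}, the functions $\chi(f+\tau^*f)$ generate a space which is ample on the other real loci. Lemma~\ref{ample} makes every fixed critical point nondegenerate in the real sense. There are then finitely many of them in the blow-down, by compactness.

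At these points the kernels of the ordinary Hessians in (i) and (iii) are finite-dimensional and anti-invariant. By (D1) there are finitely many functions $k_j=f_j-\tau^*f_j$ whose differentials separate the vectors of each kernel. Add $t\sum k_j^2$. This changes neither the gradient on the fixed set nor the Dirac operators there. It adds to each Hessian the form $2t\sum dk_j\otimes dk_j$, which is positive definite on the kernel. For small $t>0$ the sum is invertible: its Schur complement on the kernel is $t$ times a definite form, plus $O(t^2)$.

Finally, suppose $\alpha\ne\tau\alpha$ in the blow-down. Choose cylinder functions $f_1,f_2$ with disjoint supports, equal to $1$ near $\alpha$ and $\tau\alpha$ respectively. Then $\kappa=f_1\,\tau^*f_2$ equals $1$ near $\alpha$, and its support is disjoint from that of $\tau^*\kappa$. So $\kappa f+\tau^*(\kappa f)$ equals $f$ near $\alpha$ and vanishes near the fixed set. Countably many $\kappa$ give a space which is ample on the complement of the fixed set and affects no gradient or Hessian on the fixed set. Apply Lemma~\ref{ample} once more.
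\end{proof}

From now on we use $\fq'$ in the ordinary equations. This does not change the $\tau$-real equations, and it makes (A)--(D) available. By Lemma~\ref{fixed}, (A) holds for real solutions: take fixed submanifolds, and invariant parts of linear maps. So does (B), since fixed sets are closed.

For (C), average the coordinates $(x,y)$ so that they are equivariant for $\tau$ and, if $\fa$ is reducible, for $s\mapsto-s$. When $C|h|\le\eta$, the solution $\tau u(T,h)$ has norm at most $\eta$ and boundary data $\tau h$. Hence
\[
\tau u(T,h)=u(T,\tau h),
\]
and likewise for the other symmetry. Thus (C) holds for real solutions and for real reducible solutions.

\section{Transversality}\label{trans}

Henceforth solutions are real, data are invariant, and $\gr_z(\fa,\fb)$ is the index of the real linearized equations, with any family parameter held fixed. A solution is \emph{regular} if the real linearization, including the family parameter, is surjective. For a reducible solution we ask this of the equations restricted to $s=0$.

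At a reducible solution, the symmetry $s\mapsto-s$ splits the linearization into this restricted operator and a normal part. To find the latter, cut off the two ends far out, leaving a compact \emph{core}. Let $N$ be the Hilbert manifold of solutions on the core, with boundary restrictions $r_\pm$. By (A), the moduli space is locally the zero set of
\begin{equation}\label{core}
N\ni\nu\longmapsto\big(x(r_-\nu),\,y(r_+\nu)\big),
\end{equation}
in the coordinates at $\fa$ and $\fb$. Since $\dot s=-\Lambda s$, the normal direction is an $x$-direction at a point of type $s$ and a $y$-direction at a point of type $u$. So the normal part is a map
\begin{equation}\label{normal}
\R\to\R^{[\fa\text{ of type }s]+[\fb\text{ of type }u]}
\end{equation}
with positive entries, where a bracket is $1$ if its condition holds and $0$ otherwise. It is surjective except for solutions from $s$ to $u$, which are called \emph{boundary-obstructed}. In particular our notion of regularity is Li's.

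\begin{defn}
A perturbation in $\mathcal P$ is \emph{admissible} if its real critical points are nondegenerate, its trajectories are regular, and it has no reducible critical points when $c_1(\fs)$ is not torsion. An admissible perturbation for $(Y,\iota)$ is a choice of one for each $(\fs,\tau)$, with a uniform constant in the bound $\|\fq(B,\Psi)\|_{L^2}\le m_2(\|\Psi\|_{L^2}+1)$.
\end{defn}

\begin{prop}\label{regular}
Admissible perturbations exist. Given admissible perturbations on the ends, regular data exist on $W$, and any two choices are joined by a regular family. If $W=W_1\cup W_2$, and a real \spinc{} structure and admissible perturbation are given on $Y_1$, then any regular data on $W$ begin a regular family over $[-1,\infty)$ whose data on $W_1$ and $W_2$ are regular.
\end{prop}

\begin{proof}
An equivariant linear surjection is surjective on invariant parts. So (D2) and (D3) hold for invariant variations and real cokernels.

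By Lemma~\ref{ample}, choose a small $\fq\in\mathcal P$ with nondegenerate real critical points, and extend it by Proposition~\ref{extend}. Apply (D2) in the large space $\uP\oplus Q$, with $O$ invariant. By Sard--Smale, a small generic invariant perturbation vanishing on $O$ makes all real trajectories regular. Since $Q$ vanishes on the real locus, the resulting real perturbation comes from $\mathcal P$. Smallness gives $m_2\le1$, and excludes reducible critical points when the curvature has nonzero harmonic part.

On cobordisms, apply Sard--Smale to the terms $\fp_0$, using (D3). In a family, multiply their variation by a function on $P$ which vanishes exactly on $\partial P$. When $P=[-1,\infty)$, take this function to be $1$ for $t\ge0$, and intersect the residual sets for the family, for $W_1$ and for $W_2$.
\end{proof}

\section{Compactness}\label{cpt}

Fix a real \spinc{} structure and an admissible perturbation on each 3-manifold. On 4-manifolds we allow all real \spinc{} structures inducing these. We treat four situations together, always with regular data:
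\begin{enumerate}[label=(\Roman*)]
\item a single manifold $Y_0$;
\item a cobordism $Y_0\to Y_1$;
\item a family over $[0,1]$ on a cobordism $Y_0\to Y_2$, with no $Y_1$;
\item cobordisms $Y_0\to Y_1\to Y_2$, and a family over $[-1,\infty)$ on their composite.
\end{enumerate}
A solution from $Y_i$ to $Y_j$ means a nonconstant trajectory modulo translation if $j=i$, a solution on the cobordism if $j=i+1$, and a solution in the family if $j=i+2$. Put
\[
w=\gr_z(\fa,\fb)+j-i,\qquad \bar w=w-[\fa\text{ of type }u]+[\fb\text{ of type }u].
\]
Both are additive along broken solutions. In every case the irreducible solutions form a manifold of dimension $w-1$. By \eqref{normal}, the reducible ones form a manifold of dimension $\bar w-1$. A solution is \emph{isolated} if it is irreducible with $w=1$ or reducible with $\bar w=1$.

\subsection{Energy and index}
Number the Dirac eigenvalues at each blown-down reducible critical point increasingly, with $\lambda_0$ the least positive one. The critical point belonging to $\lambda_i$ has \emph{height} $\hgt=i$. Irreducibles have height $0$. Each height occurs finitely often.

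\begin{lem}\label{energy}
The quantity $\mathcal E(z)+8\pi^2\big(\gr_z(\fa,\fb)-\hgt\fa+\hgt\fb\big)$ is bounded independently of $\fa,\fb,z$.
\end{lem}

\begin{proof}
First fix $\fa,\fb$, and represent $z$ by a configuration with connection $A$ on the compact cobordism or cylinder. Up to compact terms, and a change of boundary condition depending only on $\fa,\fb$, the linearization is the sum of the real parts of $d^*+d^+$ and $D_A^+$. The first does not depend on $z$. Multiplication by $i$ exchanges invariant and anti-invariant spinors, so the second has index $\operatorname{ind}_{\mathbb C}D_A^+$. By the index theorem \cite{APS} and the definition of the energy,
\[
\gr_z=\tfrac18\int c_1(A^t)^2+\text{const},\qquad \mathcal E(z)=-\pi^2\int c_1(A^t)^2+\text{const}.
\]
So the quantity is independent of $z$.

Over one blown-down reducible, the trajectories from height $i$ to height $i-1$ have zero energy. They form a regular reducible moduli space, $\mathbb{RP}^1$ minus two points, which is the real part of the space in \cite[Proposition 14.6.1]{KM}. By \eqref{normal} their index is $1$, or $0$ if $i=0$. There are finitely many blown-down critical points, so additivity finishes the proof.
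\end{proof}

\begin{cor}\label{height}
There is a constant $c$ such that $\hgt\fb\le\hgt\fa+c$ whenever there is a solution from $\fa$ to $\fb$. The solutions with given limits have bounded energy.
\end{cor}

\begin{proof}
Regularity gives $\gr_z\ge-2$, and (B) bounds $\mathcal E$ below.
\end{proof}

\subsection{Limits in dimensions zero and one}
\begin{lem}\label{limits}
Fix $\fa,\fb$. There are finitely many isolated solutions from $\fa$ to $\fb$. A sequence of irreducible solutions with $w=2$ has a subsequence converging to another such solution or to one of the following:
\begin{enumerate}[label=(\alph*)]
\item an isolated reducible from $u$ to $s$;
\item a chain of two isolated solutions: two irreducibles, or an irreducible followed by a reducible from $s$ to $s$, or a reducible from $u$ to $u$ followed by an irreducible;
\item a chain of three isolated solutions: an irreducible, a boundary-obstructed one, and an irreducible.
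\end{enumerate}
A sequence of reducibles with $\bar w=2$ has a subsequence converging to another such solution or to a chain of two isolated reducibles. There are finitely many chains of each kind.
\end{lem}

\begin{proof}
Broken limits exist by (B) and Corollary~\ref{height}. Every reducible piece has $\bar w\ge1$, which settles the reducible case.

An irreducible solution runs from type $o$ or $u$ to type $o$ or $s$. In a limit of irreducibles, therefore, a boundary-obstructed piece is neither first nor last. Nor can two of them be adjacent. These pieces have $w\ge0$, reducibles from $u$ to $s$ have $w\ge2$, and all other pieces have $w\ge1$. If the total is $1$, the limit is a single irreducible. If it is $2$, only the listed cases remain.

Finally, Corollary~\ref{height} bounds the heights of the intermediate critical points from both sides.
\end{proof}

\section{Gluing}\label{glue}

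Let $C^o,C^s,C^u$ be the $\F$-vector spaces generated by the critical points of each type, on all the $Y_i$ together, and let $\pi_o,\pi_s,\pi_u$ be the projections. We use matrices whose entry from $\fa$ to $\fb$ vanishes when $\hgt\fb-\hgt\fa$ is sufficiently large. They form an algebra, which acts continuously on formal sums of generators of height bounded above.

Let $I$ count the isolated irreducible solutions and $R$ the isolated reducible ones. Write $R^s_u$ for the component of $R$ from $s$ to $u$, and so on. Let $E$ and $\bar E$ count the solutions over $\partial P$ which are irreducible with $w=2$ and reducible with $\bar w=2$, respectively. These are the isolated solutions for the data at $\partial P$. In situations (I) and (II), $E=\bar E=0$. All these matrices are extended by zero to the other types, and lie in our algebra by Section~\ref{cpt}. Put
\[
j=\pi_o+R^s_u .
\]

\begin{prop}\label{ends}
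In each of the four situations,
\begin{equation}\label{master}
R^2=\bar E,\qquad IjI+R^s_sI+IR^u_u+R^u_s=E.
\end{equation}
These identities hold for each total homotopy class separately.
\end{prop}

We first check that (C) describes all the necks that arise in (B).

\begin{lem}\label{neck}
There is $\epsilon>0$ with the following property. A solution $\gamma$ on $[0,T]\times Y$, $T\ge T_0$, which is within $\epsilon$ of the constant solution at $\fa$ on every subcylinder of length two, is one of the $u(T,h)$. Such a solution on a half-cylinder has its boundary value in $S_\fa$ or $U_\fa$.
\end{lem}

\begin{proof}
Two gauges which bring $\gamma$ near the constant solution on $[t-1,t]\times Y$ differ by a gauge transformation near $1$, since the action is free and proper. Cutting off its logarithm joins the two gauges. So there is $\eta'>0$, independent of $t$, such that $\|\gamma\|\le\eta'$ on both $[0,t]$ and $[t-1,t+1]$ implies $\|\gamma\|\le\eta$ on $[0,t+1]$.

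Choose $\epsilon\le\eta'$ so small that $\|\gamma\|\le\eta$ on intervals of length at most $T_0+1$, and $C|h|\le\eta'$ for the boundary data of every subinterval. If $\|\gamma\|\le\eta$ on $[0,t]$ with $t\ge T_0$, then (C) improves this to $\|\gamma\|\le\eta'$, and we can pass to $[0,t+1]$. The first claim follows by induction. The second follows from $G_T\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ends}]
Let $M$ be the 1-manifold of irreducible solutions with $w=2$ in a given class. Its boundary is counted by $E$. The limits (a), (b), (c) of Lemma~\ref{limits} are exactly what the left side of the second identity counts. It suffices to show that each accounts for an odd number of ends of $M$.

At a limit of type (a), the moduli space with $s\in\R$ is a 1-manifold on which $s$ is a coordinate, by \eqref{normal}. This gives one end.

\smallskip\noindent\emph{The matching equations.}
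Let $\gamma=(\gamma_1,\dots,\gamma_m)$ be a chain of type (b) or (c). Choose a long core for each piece, and let $N_i$ be a small neighbourhood of $\gamma_i$ in the manifold of solutions on that core. For a piece in the family, $N_i$ includes the parameter. For a trajectory, choose a function on $\mathcal B^\sigma(Y)$ which vanishes at the midpoint of the core and has nonzero derivative along $\gamma_i$ there. Evaluating it at the midpoint gives a function $\theta_i$ on $N_i$, and the equation $\theta_i=0$ removes translations.

In case (c), introduce one more unknown $\delta\in\R$, and redefine $r_+$ on $N_2$ by adding $\delta$ to the $s$-coordinate. The normal map \eqref{normal} of $\gamma_2$ becomes $(s,\delta)\mapsto(c_-s,\,c_+s+\delta)$ with $c_\pm>0$, which is invertible.

For neck lengths $T=(T_1,\dots,T_{m-1})$, consider the equations for $\nu_i\in N_i$
\begin{equation}\label{match}
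\begin{gathered}
x(r_-\nu_1)=0,\qquad y(r_+\nu_m)=0,\\
\big(x(r_-\nu_{i+1}),\,y(r_+\nu_i)\big)=G_{T_i}\big(x(r_+\nu_i),\,y(r_-\nu_{i+1})\big),
\end{gathered}
\end{equation}
together with $\theta_i=0$ for the trajectories. We allow $T_i=\infty$, with $G_\infty=0$. The left sides are the maps \eqref{core} of the separate pieces. With the $\theta_i$ they form a local diffeomorphism, since the pieces are regular and isolated. The right sides tend to zero in $C^1$. By the contraction principle, when all $T_i$ are large there is exactly one solution in a fixed neighbourhood of $\gamma$. It is continuous in $T$ up to infinity, and smooth for finite $T$.

Let $Z$ be the set of large finite $T$, subject in case (c) to $\delta(T)=0$. For $T\in Z$ the cores and necks fit together to give a solution. It lies in $M$, because one core has $s>0$ and the sign of $s$ is constant along a solution.

\smallskip\noindent\emph{The function $\delta$.}
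Suppose we are in case (c). If $T_1=\infty$ and $T_2$ is finite, then $r_-\nu_2$ lies in the unstable manifold of a point of type $s$. So $\nu_2$ is reducible, and the second neck starts at $s=\delta$. It ends on the irreducible $\nu_3$, so $\delta>0$. If $T_2=\infty$ and $T_1$ is finite, then $\nu_2$ is joined to $\nu_1$ and has $s>0$. After the jump it lies in the stable manifold of a point of type $u$, where $s=0$. Thus
\begin{equation}\label{sign}
\delta(\infty,T_2)>0>\delta(T_1,\infty).
\end{equation}

Next, $d\delta\ne0$ along $Z$. To see this, let the values $\theta_i$ vary too, giving a function $\delta(T,\theta)$. By (A), regularity of the glued solution implies that \eqref{match}, with $\delta$ held at $0$, has surjective derivative in $(\nu,T)$. Hence the differential of $\delta(T,\theta)$ is nonzero. Now slide the core of the $i$th piece, if it is a trajectory, along the same glued solution. This changes $\theta_i$ at nonzero speed and changes $T$, but fixes the other $\theta$'s and keeps $\delta=0$. So each $\partial\delta/\partial\theta_i$ is a combination of the $\partial\delta/\partial T_l$, and these cannot all vanish. In both cases (b) and (c), then, $Z$ is a 1-manifold.

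\smallskip\noindent\emph{The count.}
An element of $M$ close to $\gamma$ can be cut, uniquely and continuously, into cores near the $\gamma_i$ with $\theta_i=0$, necks, and two ends. By (B) and Lemma~\ref{neck} it satisfies \eqref{match}. So its neck lengths give a continuous injection from the part of $M$ near $\gamma$ into $Z$. As both are 1-manifolds, this is an open embedding.

Its image contains every $T\in Z$ with all $T_i$ large. Indeed, as the $T_i$ tend to infinity the cores of the glued solutions converge. Any broken limit therefore contains the $\gamma_i$, by unique continuation \cite[\S10.8]{KM}. Any further pieces would have $w=0$ and so run from $s$ to $u$. They would also have to form closed loops, which is impossible. So the glued solutions converge to $\gamma$.

Remove from $M$ the set $\sum 1/T_i<\rho$, where $\rho$ is a small regular value of $\sum1/T_i$ on $Z$. In case (b) this creates one boundary point. In case (c) the new boundary points are the zeros of $\delta$ on the arc $1/T_1+1/T_2=\rho$. They are simple, and by \eqref{sign} their number is odd. After doing this for every chain and adding the points (a), we have a compact 1-manifold. It has an even number of boundary points, which is the second identity.

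The first identity follows from the argument for case (b), carried out within $s=0$.
\end{proof}

\section{Floer Homologies}\label{floer}

\subsection{The complexes}
Put $\check C=C^o\oplus C^s$, $\hat C=C^o\oplus C^u$ and $\bar C=C^s\oplus C^u$. Then $I$ maps $\hat C$ to $\check C$, and $j$ maps $\check C$ to $\hat C$. Define
\begin{equation}\label{diff}
\check D=Ij+R^s_s,\qquad \hat D=jI+R^u_u,\qquad \bar D=R.
\end{equation}

\begin{lem}\label{square}
We have $\bar D^2=\bar E$ and
\[
\check D^2=Ej+I\bar E^s_u+\bar E^s_s,\qquad \hat D^2=jE+\bar E^s_uI+\bar E^u_u .
\]
\end{lem}

\begin{proof}
Three components of $R^2=\bar E$ read
\[
jR^s_s+R^u_uj=\bar E^s_u,\qquad (R^s_s)^2+R^u_sj=\bar E^s_s,\qquad (R^u_u)^2+jR^u_s=\bar E^u_u .
\]
Substitute them into the following consequences of \eqref{master}:
\begin{align*}
\check D^2&=(E+IR^u_u+R^u_s)j+IjR^s_s+(R^s_s)^2,\\
\hat D^2&=j(E+R^s_sI+R^u_s)+R^u_ujI+(R^u_u)^2.\qedhere
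\end{align*}
\end{proof}

In situation (I) the operators \eqref{diff} are the differentials $\check\partial,\hat\partial,\bar\partial$ of \cite{Li22}, given by the formulae of \cite[\S22.1]{KM}. By the lemma they square to zero. They have degree $-1$ for the grading with differences $\gr_z$, where the generators of type $u$ are lowered by one in $\bar C$. Their homologies are the groups $\HMR^\circ_*(Y,\iota;\fs,\tau)$.

If $c_1(\fs)$ is not torsion, the complexes are finite-dimensional. If it is torsion, the Chern--Simons--Dirac functional $\mathcal L$ is single-valued, so by Lemma~\ref{energy} we have a relative $\Z$-grading which differs from the height by a bounded function. In both cases the graded pieces are finite-dimensional, and formal sums of height bounded above compute the negative completion $\HMR^\circ_\bullet$.

The total group is the sum over $(\fs,\tau)$, and only finitely many summands have generators. Indeed, at a real critical point the Weitzenb\"ock formula gives
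\[
\int_Y\tfrac14|F_{B^t}|^2+|\nabla_B\Psi|^2+\tfrac14|\Psi|^4+\tfrac14\mathrm{scal}\,|\Psi|^2=\|\grad\mathcal L\|^2\le m_2^2(\|\Psi\|_{L^2}+1)^2.
\]
This bounds $c_1(\fs)$, and each $\fs$ has finitely many real structures by Lemma~\ref{fixed}.

\subsection{The long exact sequence}
\begin{prop}\label{les}
In situations (I) and (II), the maps
\[
i=\pi_s+I\pi_u:\bar C\to\check C,\qquad j:\check C\to\hat C,\qquad p=\pi_sI+\pi_u:\hat C\to\bar C
\]
are chain maps, and they induce an exact triangle on homology.
\end{prop}

\begin{proof}
Here $E=\bar E=0$. We have $j\check D+\hat Dj=\bar E^s_u=0$, so we may form the cone $\check C\oplus\hat C$ of $j$, with $d(a,b)=(\check Da,\,ja+\hat Db)$. By \eqref{master}, on $\bar C$,
\[
\check Di=IR^s_u+R^s_s+IR^u_u+R^u_s=iR,\qquad ji+\hat D\pi_u=R^s_u+R^u_u=\pi_uR .
\]
So $(i,\pi_u)$ embeds $\bar C$ as a subcomplex of the cone. A complement is spanned by the elements $(a,0)$ and $d(a,0)=(Ia,a)$ with $a\in C^o$. This is an acyclic subcomplex, and the projection to $\bar C$ along it is $(a,b)\mapsto\pi_sa+pb$. The exact triangle of the cone is therefore the one claimed.
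\end{proof}

\section{Cobordism Maps, Invariance, and Module Structures}\label{cob}

Following \cite{Li22}, let $\widetilde{\textsc{cob}}_{\Z/2}$ have as objects the pairs $(Y,\iota)$ equipped with an invariant metric and an admissible perturbation. Its morphisms are connected equivariant cobordisms, with no further data. The following is \cite[Theorem 13.4]{Li22}, together with the structure announced in the introduction of that paper.

\begin{thm}\label{main}
The three groups $\HMR^\circ_\bullet$ are covariant functors on $\widetilde{\textsc{cob}}_{\Z/2}$, and the cohomology groups $\HMR^{\circ,\bullet}$ are contravariant functors. Each $\HMR^\circ_\bullet(Y,\iota;\fs,\tau)$ is a graded $\mathcal R_n$-module, independent of metric and perturbation up to canonical isomorphism. There is an exact sequence of $\mathcal R_n$-modules
\[
\cdots\to\overline{\HMR}_k\xrightarrow{i_*}\widecheck{\HMR}_k\xrightarrow{j_*}\widehat{\HMR}_k\xrightarrow{p_*}\overline{\HMR}_{k-1}\to\cdots,
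\]
whose maps commute with the cobordism maps.
\end{thm}

Exactness is Proposition~\ref{les}. The rest is divided into Propositions~\ref{functor} and~\ref{module}. Let $D$ be any of the three operators \eqref{diff}. It is block triangular with respect to the $Y_i$, and its diagonal blocks are the differentials $\partial$.

\subsection{Cobordism maps and composition}
In situation (II), let $m(W)$ be the block of $D$ from $Y_0$ to $Y_1$. If $I_W$ and $R_W$ count the isolated solutions on $W$, then
\[
\check m=I_Wj+I(R_W)^s_u+(R_W)^s_s,\qquad \hat m=jI_W+(R_W)^s_uI+(R_W)^u_u,\qquad \bar m=R_W,
\]
where $I$ and $j$ now refer to the ends. These are Li's maps, summed over real \spinc{} structures. They are continuous on the completions by Corollary~\ref{height}.

\begin{prop}\label{functor}
The map $m(W)$ is a chain map. On homology it commutes with $i_*,j_*,p_*$ and is independent of the data on $W$. The product cobordism from an object to itself induces the identity, and $m(W_1\cup W_2)_*=m(W_2)_*\,m(W_1)_*$. The dual statements hold for cohomology.
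\end{prop}

\begin{proof}
In situation (II), the off-diagonal block of $D^2=0$ is $\partial m+m\partial=0$. The off-diagonal blocks of the chain map identities in Proposition~\ref{les} say that $m$ commutes with $i,j,p$ up to homotopy.

In situations (III) and (IV), let $K$ be the block of $D$ from $Y_0$ to $Y_2$. The right sides in Lemma~\ref{square} are the maps $m$ for the data at $\partial P$. So the lemma gives, respectively,
\begin{align*}
\partial K+K\partial&=m(W)_{t=0}+m(W)_{t=1},\\
\partial K+K\partial+m(W_2)\,m(W_1)&=m(W)_{t=-1}.
\end{align*}
The first line is independence of the data. The second is the composition law for the part of $m(W)$ with a given real \spinc{} structure on $Y_1$. Sum over these structures. Only finitely many contribute between any two graded pieces, by Lemma~\ref{limits}.

On the product cobordism use translation-invariant data, which are regular by admissibility. A nonconstant solution moves under translation, so the isolated solutions are the constant ones. Then $I_W=\pi_o$ and $R_W=1$, and each $m$ is the identity.

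For cohomology, transpose every identity. The transposed matrices act on formal sums of height bounded below, which give the positive completion.
\end{proof}

In particular, cylinders give canonical isomorphisms between the groups for different metrics and perturbations. They respect $(\fs,\tau)$, and they respect the gradings because the index is additive.

\subsection{Module structure}
Let $\Gamma$ be the group of components of the real gauge group of $Y$. Choose a gauge representative of each critical point. Lifting paths assigns to each homotopy class $z$ an element $g(z)\in\Gamma$, multiplicatively under concatenation.

Proposition~\ref{ends} holds class by class. So all our identities in situation (I) persist if each solution is weighted by the image of $g(z)$ under a homomorphism from $\Gamma$ to the units of a commutative $\F$-algebra.

Given $\chi:\Gamma\to\Z/2$, use the weight $(1+\varepsilon)^\chi$ in $\F[\varepsilon]/(\varepsilon^2)$, and write the weighted differential as
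\[
\partial+\varepsilon\,\upsilon_\chi .
\]
Then $\upsilon_\chi$ is a chain map of degree $-1$, and it is linear in $\chi$. A change of representatives conjugates the weighted differential by a diagonal matrix $1+\varepsilon c$, and so changes $\upsilon_\chi$ by $\partial c+c\partial$.

A real gauge transformation is constant, equal to $\pm1$, on each fixed circle. Evaluation at a fixed point $x$ thus gives a character $\chi_x$, and we put $\upsilon_x=\upsilon_{\chi_x}$.

This is Li's operator. He evaluates $w_1$ of the line bundle defined by $\chi_x$ on the one-dimensional moduli spaces of the product cobordism, and inserts the results in the formulae for $m$. For translation-invariant data these moduli spaces are the lines of translates of the isolated trajectories. On such a line $w_1$ evaluates to the holonomy $\chi_x(g(z))$, relative to trivializations at the critical points. With these entries, the formulae for $m$ are the coefficients of $\varepsilon$ in \eqref{diff}.

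\begin{prop}\label{module}
On homology the operators $\upsilon_x$ commute with each other and with $i_*,j_*,p_*$, and $\upsilon_x^2=\upsilon_{x'}^2$. If an arc in the fixed set of $W$ joins $x_-\in Y_-$ to $x_+\in Y_+$, then $m(W)_*\upsilon_{x_-}=\upsilon_{x_+}m(W)_*$.
\end{prop}

\begin{proof}
Use the weight $(1+\varepsilon)^{\chi_x}(1+\varepsilon')^{\chi_{x'}}$, where $\varepsilon^2=\varepsilon'^2=0$. The coefficient of $\varepsilon\varepsilon'$ in $D^2=0$ shows that $\upsilon_x\upsilon_{x'}+\upsilon_{x'}\upsilon_x$ is null-homotopic. The coefficient of $\varepsilon$ in the chain map identities for $i,j,p$ shows that they commute with $\upsilon_x$ up to homotopy.

If a real gauge transformation has the form $e^{i\xi}$, then $\xi+\iota^*\xi$ is a constant $2\pi l$. Scaling $\xi-\pi l$ to zero joins it to $\pm1$ through real gauge transformations. Hence $\Gamma/\{\pm1\}$ embeds in $H^1(Y;\Z)$ and is free abelian. The character $\chi_x+\chi_{x'}$ kills $-1$, so it lifts to a homomorphism $\tilde\chi:\Gamma\to\Z$. Use the weight $(1+\varepsilon)^{\tilde\chi}$ in $\F[\varepsilon]/(\varepsilon^3)$. The coefficient of $\varepsilon^2$ in $D^2=0$ shows that $(\upsilon_x+\upsilon_{x'})^2$ is null-homotopic.

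Finally, a real gauge transformation on $W$ has the same value at $x_-$ and $x_+$. So the double covers defined by $\chi_{x_\pm}$ become isomorphic over the configurations on $W$. Choose an isomorphism for each real \spinc{} structure. This extends the weight $(1+\varepsilon)^\chi$ multiplicatively to situation (II). The coefficient of $\varepsilon$ in the weighted identity $\partial m+m\partial=0$ is the required homotopy.
\end{proof}

Applied to cylinders, the last assertion shows that the canonical isomorphisms are $\mathcal R_n$-linear. This completes the proof of Theorem~\ref{main}.

\begin{rem}
For links, take links in $\R^3\subset S^3$ and surfaces, orientable or not, in $[0,1]\times\R^3$, and label the sheets of each double branched cover over $\infty$. The covers are then connected equivariant cobordisms which compose correctly. Theorem~\ref{main} gives the modules $\HMR^\circ_\bullet(K)$ and their functoriality under link cobordisms.
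\end{rem}

\begin{thebibliography}{KMOS07}

\bibitem[APS75]{APS} M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer. Spectral asymmetry and Riemannian geometry. I. \emph{Math. Proc. Cambridge Philos. Soc.}, 77:43--69, 1975.

\bibitem[Blo12]{Bl} J.~M. Bloom. The combinatorics of Morse theory with boundary. \emph{arXiv 1212.6467}, 2012.

\bibitem[KM07]{KM} P.~B. Kronheimer and T.~S. Mrowka. \emph{Monopoles and three-manifolds}. New Mathematical Monographs 10. Cambridge University Press, 2007.

\bibitem[KMOS07]{KMOS} P.~B. Kronheimer, T.~S. Mrowka, P.~Ozsv\'ath, and Z.~Szab\'o. Monopoles and lens space surgeries. \emph{Ann. of Math. (2)}, 165:457--546, 2007.

\bibitem[KMT24]{KMT} H.~Konno, J.~Miyazawa, and M.~Taniguchi. Involutions, links, and Floer cohomologies. \emph{J. Topol.}, 17, 2024.

\bibitem[Kuh26]{Ku} J.~Kuhrman. Miyazawa's invariant, Lefschetz numbers, and Seifert solids. \emph{arXiv 2605.14996}, 2026.

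\bibitem[Li22]{Li22} J.~Li. Monopole Floer homology and real structures. \emph{arXiv 2211.10768}, 2022.

\bibitem[Li26]{Li26} J.~Li. Multi-framed real monopole Floer theory. \emph{arXiv 2606.28596}, 2026.

\bibitem[Lin14]{Lin} F.~Lin. A Morse--Bott approach to monopole Floer homology and the Triangulation conjecture. \emph{arXiv 1404.4561}, 2014.

\bibitem[OS04]{OS} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic disks and topological invariants for closed three-manifolds. \emph{Ann. of Math. (2)}, 159:1027--1158, 2004.

\bibitem[Sch75]{Sch} G.~W. Schwarz. Smooth functions invariant under the action of a compact Lie group. \emph{Topology}, 14:63--68, 1975.

\bibitem[TW09]{TW} G.~Tian and S.~Wang. Orientability and real Seiberg--Witten invariants. \emph{Internat. J. Math.}, 20:573--604, 2009.

\bibitem[Was69]{Wa} A.~G. Wasserman. Equivariant differential topology. \emph{Topology}, 8:127--150, 1969.

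\bibitem[Xia25]{X} Y.~Xiao. The equivalence between two real Seiberg--Witten Floer homologies. \emph{arXiv 2510.03709}, 2025.

\end{thebibliography}
\end{document}
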